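# Hartree multisolitons with arbitrary scales: existence, exact rate and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** All known Hartree multisolitons that follow parabolic or hyperbolic-parabolic $m$-body orbits require the solitons in each cluster to have the same scale. We remove this restriction for the $L^2$-critical equation in $\mathbb R^4$ and for the gravitational equation in $\mathbb R^3$. We also obtain the optimal convergence rate and prove a uniqueness theorem in the hyperbolic case. In $\mathbb R^4$ we construct collision blow-up with arbitrary bubble sizes and a remainder tending to zero in $H^1$. The main tool is an almost conserved $L^2$-level quadratic form that uses no spatial cutoffs.

## 1. Introduction

Let $d\in\{3,4\}$ and $W(x)=|x|^{2-d}$. We consider

$$i\partial_tu+\Delta u+(W*|u|^2)u=0,\qquad x\in\mathbb R^d. \tag{1.1}$$

Let $Q$ be the positive radial solution of $-\Delta Q+Q=(W*Q^2)Q$, and let $Q_\lambda=\lambda^2Q(\lambda\,\cdot)$. We write $\|\cdot\|$ for the $L^2$ norm. Fix $m\ge2$ and scales $\lambda_1,\dots,\lambda_m>0$. Put $\kappa_j=\lambda_j^{4-d}$ and $M_j=\|Q_{\lambda_j}\|^2=\kappa_j\|Q\|^2$. With $\alpha_{jk}=\alpha_j-\alpha_k$, the $m$-body law is

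$$\ddot\alpha_j=\mathsf F_j(\alpha):=2\sum_{k\ne j}M_k\nabla W(\alpha_{jk}),\qquad \beta_j:=\tfrac12\dot\alpha_j. \tag{1.2}$$

For $d=4$, the law printed in [GSW, SW] has half this force. The two systems differ by a dilation, and Section 4 derives the constant in (1.2).

Call a solution of (1.2) *escaping* if $a(t):=\min_{j\neq k}|\alpha_{jk}(t)|\gtrsim t^{2/d}$ as $t\to\infty$. Integrating (1.2) then gives

$$\dot\alpha_j=v_j+O(t^{2/d-1}),\qquad \alpha_j=v_jt+O(t^{2/d}).$$

Bodies with the same $v_j$ form a *cluster*. Distances are comparable to $t^{2/d}$ inside a cluster and to $t$ between clusters. So the escaping orbits are exactly the *hyperbolic* ones (all $v_j$ distinct), the *parabolic* ones (one cluster) and the *hyperbolic-parabolic* ones (the rest). We have $a\sim t^p$ and $a^{-d}\sim t^{-\nu}$, where

$$(p,\nu)=(1,d)\ \text{ for hyperbolic orbits},\qquad (p,\nu)=(2/d,\,2)\ \text{ otherwise}.$$

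### Previous results

The following papers construct solutions of (1.1) that converge in $H^1$ to a sum of solitons following such orbits.

- Krieger, Martel and Raphaël [KMR] treat $d=3$, $m=2$: hyperbolic orbits, and parabolic orbits with $\lambda_1=\lambda_2$.
- Wu [W1] treats $d=3$, any $m$, and classes of orbits of all three types, with equal scales in each cluster.
- Gómez, Schmid and Wu [GSW] treat $d=4$: hyperbolic orbits, and parabolic orbits with all scales equal. Their error is $o(t^{-1+})$. They expect the equal-scale assumption to be technical [GSW, Remark 1.10(iv)].
- Schmid and Wu [SW] treat hyperbolic-parabolic orbits for $d=4$, with equal scales in each cluster and error $o(t^{-1/2+})$. They deduce collision blow-up at several points. The scales at each point are equal, and the remainder tends to zero in $L^2\cap L^{8/3-}$.

I know of no earlier result with unequal scales inside a cluster, and of no uniqueness theorem for Hartree multisolitons. For local NLS, uniqueness in classes of polynomial decay is proved in [CF, CSZ].

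### New results

Let $A(t)=D\mathsf F(\alpha(t))=O(t^{-2})$. Call an escaping orbit *tame* if, for all $0<r<r'$ and all continuous $f=O(t^{-r'-2})$, the equation $\ddot\xi=A\xi+f$ has a solution with $|\xi|+t|\dot\xi|=O(t^{-r})$.

**Proposition 1.** *An escaping orbit is tame in each of the following cases.*

*(a) $t^2A(t)$ converges. This holds for all hyperbolic orbits, and more generally if $t^{-2/d}\alpha_{jk}$ converges whenever $v_j=v_k$.*

*(b) $d=3$.*

*(c) $d=4$ and no cluster has more than two bodies.*

Given phases $\gamma_j(t)$, set

$$(g_jf)(x)=\lambda_j^2f\big(\lambda_j(x-\alpha_j)\big)\,e^{i\gamma_j+i\beta_j\cdot(x-\alpha_j)}.$$

**Theorem 2 (existence and rate).** *Let $\lambda_1,\dots,\lambda_m>0$ be arbitrary and let $\alpha$ be a tame escaping orbit. There are smooth phases with*

$$\dot\gamma_j=\lambda_j^2+|\beta_j|^2+\sum_{k\ne j}M_kW(\alpha_{jk})+O(t^{-\nu}) \tag{1.3}$$

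*such that, for every $\theta\in(\mathbb R/2\pi\mathbb Z)^m$, equation (1.1) has a solution $u_\theta\in C([T,\infty);H^1)$, for some $T$, with*

$$\Big\|u_\theta-\sum_je^{i\theta_j}g_jQ\Big\|_{H^1}+\frac1t\Big\|x\Big(u_\theta-\sum_je^{i\theta_j}g_jQ\Big)\Big\|\lesssim t^{-\nu}. \tag{1.4}$$

*The rate cannot be improved in general. For $m=2$ and large $t$,*

$$\inf_{\theta'}\Big\|u_\theta(t)-\sum_je^{i\theta'_j}g_jQ\Big\|\gtrsim t^{-\nu}.$$

For $d=4$ the rate is thus $t^{-4}$ for hyperbolic orbits and $t^{-2}$ otherwise.

**Theorem 3 (uniqueness).** *Let $\alpha$ be hyperbolic. Suppose $u\in C([T',\infty);H^1)$ solves (1.1) and, for some $\delta>0$,*

$$\inf_{\theta'}\Big\|u(t)-\sum_je^{i\theta_j'}g_jQ\Big\|_{H^1}=O(t^{-2-\delta}).$$

*Then $u=u_\theta$ for exactly one $\theta$.*

**Corollary 4 (collision blow-up).** *Let $d=4$. Let $v_1,\dots,v_m\in\mathbb R^4$, with repetitions allowed, and let $\lambda_1,\dots,\lambda_m>0$ be arbitrary. There is a solution $\tilde u\in C([-t_0,0);H^1)$ of (1.1) such that*

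$$\Big\|\tilde u(t)-\sum_jQ_{\lambda_j/|t|}(x-x_j(t))\,e^{i\phi_j(t,x)}\Big\|_{H^1}\lesssim|t|.$$

*Here the $\phi_j$ are real quadratic polynomials in $x$, and $x_j(t)=v_j+|t|^{1/2}b_j+o(|t|)$ for some $b_j\in\mathbb R^4$. As $t\to0^-$,*

$$|\tilde u|^2\rightharpoonup\|Q\|^2\sum_j\delta_{v_j},\qquad t^2\|\nabla\tilde u\|^2\to\|\nabla Q\|^2\sum_j\lambda_j^2.$$

**Scope.** For $d=4$ I do not know whether non-tame escaping orbits exist, and I claim nothing about them. The statements in [GSW, SW] carry no such hypothesis. However, the proofs of [GSW, Proposition 4.3] and [SW, Proposition 1.1] replace $t^2A(t)$ by a constant matrix, which is case (a). The explicit orbits exhibited in those papers all satisfy (a). Case (c) adds spiralling pairs, for which $t^2A(t)$ has no limit.

### Method

The earlier proofs use an energy functional containing $\sum_j\lambda_j^2\int\varphi_j|\varepsilon|^2$, where $\varphi_j$ is a partition of unity. If the scales in a cluster differ, the cutoffs produce an error $a^{-1}\|\varepsilon\|_{H^1}^2$. This is too large, because $a\ll t$.

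We use instead $\|\varepsilon\|^2$ plus one rapidly decaying correction for each soliton. Far from the solitons this form does not depend on their scales or velocities, so no cutoff is needed.

For one soliton, the form is Bogoliubov's quasi-particle number. Its localization is related to an observation of Buslaev and Perelman [BP] on spectral projections. The proof below needs no assumption on internal modes or resonances. The use of high-order approximate solutions comes from [KMR]. The phase shift in (1.3), and the resulting cancellation of low spherical harmonics, also appear in [W2].

## 2. Preliminaries

We use the real inner product $\langle f,g\rangle=\operatorname{Re}\int f\bar g$, and operators are real-linear. Note that $\langle g_jf,g_jf'\rangle=\kappa_j\langle f,f'\rangle$. We write $\langle y\rangle=(1+|y|^2)^{1/2}$ and $\mathcal S$ for the Schwartz space. The symbol $O(t^{-\infty})$ means $O(t^{-n})$ for every $n$. The time $t$ is always large.

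Since $W,\nabla W\in L^1+L^\infty$,

$$\|(W*f)g\|+\|(\nabla W*f)g\|\lesssim\|f\|_{L^1\cap L^2}\|g\|_{L^2\cap L^\infty}. \tag{2.1}$$

Hardy's inequality gives $\|W*(f_1f_2)\|_\infty\lesssim\|f_1\|_{H^1}\|f_2\|_{H^1}$. For $d=3$, one of these two norms may be replaced by the $L^2$ norm. For $d=4$ we also have $\|W*f\|_{L^4}\lesssim\|f\|_{L^{4/3}}$. Hence

$$\|(W*(f_1f_2))f_3\|\lesssim\min_n\|f_n\|\prod_{n'\ne n}\|f_{n'}\|_{H^1},\qquad \|(W*(f_1f_2))f_3\|_{H^1}\lesssim\prod_n\|f_n\|_{H^1}. \tag{2.2}$$

In particular, (1.1) is locally well posed in $H^1$.

Define

$$L_-=-\Delta+1-W*Q^2,\qquad Bf=-2Q\,W*(Q\operatorname{Re}f),\qquad L=L_-+B.$$

Let $L_+$ be the restriction of $L$ to real functions, so that $L(f_1+if_2)=L_+f_1+iL_-f_2$. We use these known facts:

$$Q\in\mathcal S,\quad L_-\ge0,\quad \ker L_-=\operatorname{span}Q,\quad L_+\ge0\text{ on }Q^\perp,\quad \ker L_+=\operatorname{span}\{\partial_nQ\}. \tag{2.3}$$

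For $d=3$ see [Li, Le]. For $d=4$ see [KLR], [Ch], and [GSW, Lemma 2.5 and the proof of Lemma 2.6].

Let $\Lambda=2+y\cdot\nabla$. Put $h(y)=1$ if $d=3$ and $h(y)=|y|^2$ if $d=4$. Direct computation gives

$$L_+\Lambda Q=-2Q,\quad L_-(y_nQ)=-2\partial_nQ,\quad\langle y_nQ,\partial_nQ\rangle\ne0,\quad \langle hQ,\Lambda Q\rangle\ne0. \tag{2.4}$$

For $d=4$, let $\rho$ be the radial solution of $L_+\rho=-|y|^2Q$. Then

$$L_-(|y|^2Q)=-4\Lambda Q,\quad\langle Q,\Lambda Q\rangle=0,\quad\langle\rho,Q\rangle=\tfrac12\langle|y|^2Q,\Lambda Q\rangle\ne0. \tag{2.5}$$

Choose $0\le\chi_0\in C_c^\infty$ equal to $1$ on a ball so large that $H_0:=L_-+\chi_0\,(W*Q^2)\ge\frac12$. The operator $H_0$ is complex-linear. Write $L=H_0+B_0$. Then $B_0:H^2\to L^2$ is compact, and $\langle y\rangle^nB_0$ is bounded on $L^2$ for every $n$.

For $\tau\in\mathbb R$ put $\mathcal R^0_\tau=(\tau+iH_0)^{-1}$. Then

$$\|\langle y\rangle^n\mathcal R_\tau^0\langle y\rangle^{-n}\|_{L^2\to L^2}\le C_n\langle\tau\rangle^{-1}. \tag{2.6}$$

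Indeed, $\mathcal R^0_\tau:L^2\to H^2$ is bounded uniformly in $\tau$. Conjugation by $\langle\epsilon y\rangle^n$ changes $H_0$ by an operator of norm $O(\epsilon)$ from $H^2$ to $L^2$. A Neumann series gives (2.6).

The operator $L$ is Fredholm, so $L^{-1}$ is defined on $\{iQ,\partial_nQ\}^\perp$. It maps Schwartz functions to Schwartz functions: decay follows from $f=H_0^{-1}(Lf-B_0f)$ and (2.6), and $f\in\bigcap_sH^s$ by elliptic regularity. It is continuous on $\mathcal S$ by the closed graph theorem.

## 3. A conserved form at the $L^2$ level

Define the vectors

$$\mathbf x(f)=\big(\langle f,yQ\rangle,\langle f,|y|^2Q\rangle\big),\qquad \mathbf p(f)=\big(\langle f,i\nabla Q\rangle,\langle f,i\Lambda Q\rangle\big).$$

When $d=3$, the last entry of each is omitted.

**Lemma 5.** *There is a symmetric operator $K$ on $L^2$, with $\langle y\rangle^nK$ bounded for every $n$, such that $q(f,g)=\langle f+Kf,g\rangle$ has the following properties.*

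*(a) $q(iLf,f)=0$ for $f\in H^2$, and $q(iQ,\cdot)=0$.*

*(b) $q(f,f)+\langle f,Q\rangle^2+\langle f,iQ\rangle^2+|\mathbf x(f)|^2+|\mathbf p(f)|^2\ge c\|f\|^2$ for some $c\in(0,1)$.*

**Proof.** *Step 1: splitting.* Let $N$ be the real span of $iQ$, $\Lambda Q$, $\partial_nQ$, $iy_nQ$, together with $i|y|^2Q$ and $\rho$ if $d=4$. By (2.3)–(2.5), $iL$ maps $N$ into $N$, and the symplectic form $\langle if,g\rangle$ is nondegenerate on $N$. Hence

$$L^2=N\oplus X,\qquad X=\{f:\langle if,g\rangle=0\ \text{for all }g\in N\}.$$

Since $L$ is symmetric, $iL$ maps $X\cap H^2$ into $X$. So the projection $\Pi$ onto $X$ along $N$ commutes with $iL$. The operator $1-\Pi$ has finite rank and a Schwartz kernel.

We claim that

$$\langle L\zeta,\zeta\rangle>0\qquad\text{for }0\ne\zeta=\zeta_1+i\zeta_2\in X\cap H^2. \tag{3.1}$$

Since $\zeta_1\perp Q$, the form is nonnegative by (2.3). Suppose it vanishes. Then $\zeta_2\in\mathbb RQ$, and $\zeta_1$ minimizes the form of $L_+$ on $Q^\perp$, so $L_+\zeta_1\in\mathbb RQ$. Thus $\zeta_1\in\operatorname{span}\{\Lambda Q,\partial_nQ\}$, and $\zeta\in N\cap X=\{0\}$.

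*Step 2: the resolvent.* For real $\tau$, the map $\tau+iL:H^2\to L^2$ is a compact perturbation of $\tau+iH_0$, so it has index zero. As $\dim N<\infty$, its restriction $X\cap H^2\to X$ also has index zero. This restriction is injective, by (3.1) and the identity

$$\langle i\zeta,(\tau+iL)\zeta\rangle=\langle L\zeta,\zeta\rangle. \tag{3.2}$$

So it has an inverse $\mathcal R_\tau$, which is continuous in $\tau$. On $X$ we have

$$i(\mathcal R_\tau-\mathcal R^0_\tau)=\mathcal R^0_\tau B_0\mathcal R_\tau.$$

For large $|\tau|$ this gives $\|\mathcal R_\tau\|_{X\to L^2}\lesssim\langle\tau\rangle^{-1}$. By continuity the bound holds for all $\tau$.

*Step 3: the form.* Define

$$K_0=\frac1\pi\int_{\mathbb R}\mathcal R^0_\tau B_0\mathcal R_\tau\,d\tau:X\to L^2.$$

By (2.6), the integrand multiplied on the left by $\langle y\rangle^n$ has norm $O(\langle\tau\rangle^{-2})$. The integrand is also compact. So $K_0$ is compact and $\langle y\rangle^nK_0$ is bounded.

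Let $f,g\in X$, $\zeta=\mathcal R_\tau f$ and $\zeta'=\mathcal R_{-\tau}g$. Then

$$\langle i\mathcal R_\tau f,g\rangle=\langle L\zeta,\zeta'\rangle-\tau\langle i\zeta,\zeta'\rangle=\langle i\mathcal R_{-\tau}g,f\rangle.$$

The same identity holds for $\mathcal R^0$. Therefore $\langle K_0f,g\rangle$ is symmetric on $X$. Put

$$q(f,g)=\langle(1+K_0)\Pi f,\Pi g\rangle,\qquad K=\Pi^*(1+K_0)\Pi-1.$$

Then $K$ is symmetric, every $\langle y\rangle^nK$ is bounded, and $q(iQ,\cdot)=0$.

*Step 4: conservation and positivity.* The spectral theorem gives

$$\frac1\pi\int\langle i\mathcal R_\tau^0f,f\rangle\,d\tau=\frac1\pi\int\langle H_0(\tau^2+H_0^2)^{-1}f,f\rangle\,d\tau=\|f\|^2.$$

Combining this with (3.2) and polarizing, we obtain

$$q(f,g)=\frac1\pi\int_{\mathbb R}\langle L\mathcal R_\tau\Pi f,\mathcal R_\tau\Pi g\rangle\,d\tau. \tag{3.3}$$

Let $f\in H^2$ and $\zeta=\mathcal R_\tau\Pi f$. Then $\mathcal R_\tau\Pi(iLf)=iL\zeta$ and $\langle L\zeta,iL\zeta\rangle=0$. This proves (a).

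By (3.1) and (3.3), $q$ is positive definite on $X$. It is a compact perturbation of $\|\cdot\|^2$ there, so $q(f,f)\gtrsim\|\Pi f\|^2$. By (2.4) and (2.5), the linear functionals in (b) have no common zero in $N\setminus\{0\}$. They therefore control $(1-\Pi)f$ up to $O(\|\Pi f\|)$. This proves (b). ∎

## 4. An approximate solution of infinite order

Let $\mathsf H_{jk}=\nabla^2W(\alpha_{jk})$ and $\mathsf H_j=\sum_{k\ne j}M_k\mathsf H_{jk}$. These matrices are trace-free and $O(t^{-\nu})$. Define the tidal deformation

$$\Theta_j=\tfrac12\lambda_j^{-4}L^{-1}\big((y\cdot\mathsf H_jy)\,Q\big).$$

**Proposition 6.** *Let $\alpha$ be tame. There are phases satisfying (1.3) and smooth functions $R_j=g_jU_j$ such that*

$$U_j=Q+\Theta_j+Z_j+O(t^{-\nu-1/2})\quad\text{in }\mathcal S, \tag{4.1}$$

*where $Z_j=O(t^{-\nu})$ lies in $\operatorname{span}\{iQ,\Lambda Q,\partial_nQ\}$. With*

$$\Phi=W*\sum_k|R_k|^2,\qquad\Psi_j=(i\partial_t+\Delta+\Phi)R_j,$$

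*we have*

$$\|\Psi_j\|_{H^1}+\|x\Psi_j\|+\big|\|R_j\|^2-M_j\big|=O(t^{-\infty}). \tag{4.2}$$

**Proof.** *Step 0: symbol classes.* Let $S^r$ be the class of smooth functions of $t$, with values in a finite-dimensional space or in $\mathcal S$, such that $\partial_t^nf=O(t^{-r-n})$ for all $n$ and in every seminorm. Let $\mathcal P^r$ be the class of smooth $P(t,y)$ such that every $\partial_t^n\nabla_y^lP$ is bounded by $Ct^{-r-n}$ times some power of $\langle y\rangle$. Orders add under products and under $(f_1,f_2,f_3)\mapsto(W*(f_1f_2))f_3$.

We have $\partial_t^n\alpha_{jk}=O(|\alpha_{jk}|t^{-n})$ for all $n$. This is clear for $n\le1$. If it holds up to order $n$, then (1.2) gives $\partial_t^{n+2}\alpha=O(a^{1-d}t^{-n})=O(at^{-n-2})$. In particular $\mathsf H_{jk},A\in S^\nu$.

Take a radial $\chi\in C_c^\infty$ equal to $1$ near $0$, with support so small that $|\zeta|\le a/2$ wherever $\chi(\zeta/t^p)\neq0$. Put

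$$\mathsf T_{jk}(t,\zeta)=\chi(\zeta/t^p)\big[W(\alpha_{jk}+\zeta)-W(\alpha_{jk})-\nabla W(\alpha_{jk})\cdot\zeta\big].$$

The function $1-\chi(\zeta/t^p)$ lies in every $\mathcal P^r$. So Taylor's formula and $p\ge\frac12$ give

$$\mathsf T_{jk}-\tfrac12\zeta\cdot\mathsf H_{jk}\zeta\in\mathcal P^{\nu+1/2}. \tag{4.3}$$

The bracket is harmonic for $|\zeta|<a$ and vanishes to second order at $0$. Hence $\mathsf T_{jk}$ contains no spherical harmonics of degree $0$ or $1$.

The unknowns are $\xi_j(t)\in\mathbb R^d$, $\sigma_j(t)\in\mathbb R$ and $w_j(t)\in\mathcal S$. Set

$$V_j=Q+w_j,\qquad\ell_j=\lambda_j^{-1}+(d-3)\sigma_j,\qquad\zeta_{jk}=\xi_j-\xi_k+\ell_jy-\ell_ky',$$

$$P_j=\ell_j^2\sum_{k\ne j}\kappa_k\int\mathsf T_{jk}(t,\zeta_{jk})|V_k(y')|^2dy'-\tfrac12\ell_j^3\ddot\xi_j\cdot y-\tfrac14\ell_j^3\ddot\sigma_jh(y),$$

$$E_j=i\ell_j^2\partial_tV_j+\Delta V_j-V_j+(W*|V_j|^2)V_j+P_jV_j,\qquad\mathfrak m_j=\|V_j\|^2-\|Q\|^2.$$

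We will make $E_j$ and $\mathfrak m_j$ both $O(t^{-\infty})$. Since $P_j$ is real,

$$\langle E_j,iV_j\rangle=\tfrac12\ell_j^2\dot{\mathfrak m}_j. \tag{4.4}$$

The induction hypothesis is

$$(\star_r)\qquad \xi,\sigma,w\in S^\nu,\qquad E_j,\mathfrak m_j\in S^r,\qquad\langle E_j,\nabla Q\rangle\in S^{r+1/4}.$$

*Step 1: $(\star_{\nu+2})$ can be achieved.* Take $\xi=\sigma=0$, and let $P_j^0$ be the value of $P_j$ at $w=0$. Convolution with a radial function commutes with rotations, so $P_j^0$ has no harmonics of degree $0$ or $1$. By (4.3),

$$P_j^0-\tfrac12\lambda_j^{-4}\,y\cdot\mathsf H_jy\in\mathcal P^{\nu+1/2}.$$

Define

$$w_j^0=L^{-1}(P_j^0Q)\in S^\nu,\qquad w_j^1=L^{-1}(i\lambda_j^{-2}\partial_tw_j^0)\in S^{\nu+1},\qquad w_j=w_j^0+w_j^1.$$

These functions have no harmonics of degree $0$ or $1$, and $w_j-\Theta_j\in S^{\nu+1/2}$. Thus $\mathfrak m_j=\|w_j\|^2\in S^{2\nu}$, and

$$E_j=i\lambda_j^{-2}\partial_tw_j^1+\Big[P_j^0w_j+(P_j-P_j^0)V_j+2\big(W*(Q\operatorname{Re}w_j)\big)w_j+(W*|w_j|^2)V_j\Big].$$

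The first term is in $S^{\nu+2}$ and is orthogonal to $\nabla Q$. The bracket is in $S^{2\nu}$. It is even in $y$ modulo $S^{2\nu+1/2}$, because $\Theta_k$ and the quadratic polynomial in (4.3) are even. Since $2\nu\ge\nu+2$, we get $(\star_{\nu+2})$.

*Step 2: from $(\star_r)$ to $(\star_{r+1/4})$, for $r\ge\nu+2$.* Add increments $\xi',\sigma'\in S^{r-2}$ and $w'\in S^r$. We claim that, modulo $S^{r+1/2}$,

$$E_j^{\rm new}\equiv f_j-Lw_j',\qquad\mathfrak m_j^{\rm new}\equiv\mathfrak m_j+2\langle w_j',Q\rangle, \tag{4.5}$$

where

$$f_j=E_j-\lambda_j^{-3}\Big[\tfrac12(\ddot\xi'-A\xi')_j\cdot y+\tfrac14\ddot\sigma_j'h-2(d-3)\sigma_j'\,y\cdot\mathsf H_jy\Big]Q\in S^r.$$

To see this, consider the $k$-th integral term of $P_j$. If we replace $\mathsf T_{jk}$ by its quadratic part and $|V_k|^2$ by $Q^2$, it becomes

$$\tfrac12M_k\ell_j^2\,(\xi_j-\xi_k+\ell_jy)\cdot\mathsf H_{jk}(\xi_j-\xi_k+\ell_jy).$$

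Here we used that $Q$ is radial and $\mathsf H_{jk}$ is trace-free. Recall that $(A\xi)_j=2\sum_kM_k\mathsf H_{jk}(\xi_j-\xi_k)$. So the part of this polynomial that is linear in $(\xi,\sigma)$ gives the terms of $f_j$ containing $A$ and $\mathsf H_j$. The remaining changes are of higher order:

- The nonlinear part of the polynomial changes by an element of $\mathcal P^{r+2}$.
- The error made in the two replacements changes by an element of $\mathcal P^{r+1/2}$. This follows from (4.3), from $|V_k|^2-Q^2\in S^2$, and from the fundamental theorem of calculus.
- The term $i\ell_j^2\partial_tV_j$ changes by an element of $S^{r+1}$.
- Every other change not displayed in (4.5) is in $S^{r+2}$. This uses $P_j\in\mathcal P^2$, $\ \sigma,w\in S^2$ and $\ddot\xi,\ddot\sigma\in S^4$.

This proves (4.5). We now choose the increments.

First, require $\langle f_j,\nabla Q\rangle=0$. This says that $(\ddot\xi'-A\xi')_j$ is a constant multiple of $\langle E_j,\nabla Q\rangle\in S^{r+1/4}$. Tameness gives a solution with $|\xi'|+t|\dot\xi'|=O(t^{2-r})$. Differentiating the equation shows $\xi'\in S^{r-2}$.

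Second, require $\langle f_j,\Lambda Q\rangle=\mathfrak m_j$. In the bracket defining $f_j$, only the term with $h$ contributes. By (2.4) this determines $\ddot\sigma_j'\in S^r$. Integrating twice from infinity gives $\sigma'_j\in S^{r-2}$.

Third, $\langle f_j,iQ\rangle=\langle E_j,iQ\rangle\in S^{r+1}$ by (4.4). Remove the $iQ$-component from $f_j$, and let $w_j'\in S^r$ be $L^{-1}$ of the result. Then

$$2\langle w_j',Q\rangle=-\langle Lw_j',\Lambda Q\rangle=-\mathfrak m_j.$$

By (4.5), the new $E_j$ and $\mathfrak m_j$ lie in $S^{r+1/2}$. So $(\star_{r+1/4})$ holds.

*Step 3: summation.* The orders of the increments tend to infinity. Sum them asymptotically as in Borel's lemma, cutting off the $n$-th increment to $t\ge t_n$ with $t_n\to\infty$ fast enough. A change of the unknowns by an element of $S^r$ changes $E_j$ and $\mathfrak m_j$ by elements of $S^r$. We therefore obtain

$$\xi,\sigma\in S^\nu,\qquad w_j-\Theta_j\in S^{\nu+1/2},\qquad E_j,\mathfrak m_j=O(t^{-\infty}).$$

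*Step 4: physical variables.* Put $z_j=\alpha_j+\xi_j$ and $y=(x-z_j)/\ell_j$. Define

$$R_j=\ell_j^{-2}V_j(t,y)e^{i\phi_j},\qquad\phi_j=\gamma_j+\tfrac12\dot z_j\cdot(x-z_j)+\frac{\dot\ell_j}{4\ell_j}|x-z_j|^2.$$

Since $(d-4)\dot\ell_j=0$, direct computation gives (omitting the index $j$)

$$(i\partial_t+\Delta)R=\ell^{-4}e^{i\phi}\Big[i\ell^2\partial_t+\Delta_y-\ell^2\big(\dot\gamma-\tfrac14|\dot z|^2\big)-\tfrac12\ell^3\ddot z\cdot y-\tfrac14\ell^3\ddot\ell|y|^2\Big]V. \tag{4.6}$$

Also $W*|R_j|^2=\ell_j^{-2}(W*|V_j|^2)(y)$, and for $k\ne j$,

$$W*|R_k|^2=\kappa_k\int W(\alpha_{jk}+\zeta_{jk})|V_k(y')|^2dy'.$$

Split $W(\alpha_{jk}+\zeta)$ into its affine Taylor polynomial, $\mathsf T_{jk}$, and a remainder. The remainder is $O(W(\alpha_{jk}+\zeta)+\langle\zeta\rangle)$. At $\zeta=\zeta_{jk}$ it vanishes unless $\langle y\rangle\langle y'\rangle\gtrsim t^p$. Its contribution, multiplied by $V_j$, is therefore $O(t^{-\infty})$ in $\mathcal S$; derivatives in $y$ can be moved onto $|V_k|^2$.

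By (1.2), the $y$-dependent part of the affine polynomial cancels $-\frac12\ell_j^3\ddot\alpha_j\cdot y$, up to $O(|\mathfrak m||y|)$. We cancel the $y$-independent part by defining

$$\dot\gamma_j=\ell_j^{-2}+\tfrac14|\dot z_j|^2+\tfrac{4-d}4\ell_j\ddot\sigma_j+\sum_{k\ne j}\kappa_k\int\big[W(\alpha_{jk})+\nabla W(\alpha_{jk})\cdot(\xi_j-\xi_k-\ell_ky')\big]|V_k|^2dy'.$$

This satisfies (1.3). We get $\Psi_j=\ell_j^{-4}e^{i\phi_j}(E_j+O(t^{-\infty}))$ and $\|R_j\|^2=M_j+\kappa_j\mathfrak m_j$, which proves (4.2).

Finally, expand $U_j=g_j^{-1}R_j$ in the quantities $\xi_j,\sigma_j=O(t^{-\nu})$ and $\dot\xi_j,\dot\sigma_j=O(t^{-\nu-1})$. This gives (4.1). ∎

## 5. The linearized flow

Let $\theta_j(t)$ be real $C^1$ functions. In Sections 5 and 6 we **absorb the factor $e^{i\theta_j}$ into $g_j$, $R_j$ and $\Psi_j$**. The potential $\Phi$ is unchanged, and no constant below depends on $\theta$. Put $R=\sum_jR_j$ and

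$$\mathcal L\varepsilon=(i\partial_t+\Delta+\Phi)\varepsilon+2\big(W*\operatorname{Re}(\bar R\varepsilon)\big)R.$$

Given $\varepsilon$, define

$$\eta_j=g_j^{-1}\varepsilon,\qquad\mu_j=\langle\varepsilon,R_j\rangle,\qquad\mathbf x=(\mathbf x(\eta_j))_j,\qquad\mathbf p=(\mathbf p(\eta_j))_j,$$

$$\mathcal N=\|\varepsilon\|^2+\sum_j\kappa_j\langle K\eta_j,\eta_j\rangle.$$

**Lemma 7.** *Suppose $\varepsilon\in C(H^1)\cap C^1(H^{-1})$ satisfies*

$$\mathcal L\varepsilon=\sum_j\omega_jR_j+F,\qquad\langle\eta_j,iQ\rangle=0\quad(1\le j\le m),$$

*with $\omega_j(t)$ real and continuous and $F\in C(L^2)$. Put*

$$D=\|F\|+|\mu|+(t^{-\nu}+|\dot\theta|)\|\varepsilon\|.$$

*There is a constant $C_1$ such that, for $t$ beyond a fixed time,*

$$\mathcal N+C_1(|\mathbf x|^2+|\mathbf p|^2+|\mu|^2)\sim\|\varepsilon\|^2, \tag{5.1}$$

$$|\omega|\lesssim\|\varepsilon\|+D,\qquad|\dot{\mathbf x}|\lesssim|\mathbf p|+D,\qquad|\dot{\mathbf p}|\lesssim D,\qquad|\dot{\mathcal N}|\lesssim D\|\varepsilon\|. \tag{5.2}$$

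**Proof.** *Step 1: coercivity.* Write the left side of Lemma 5(b) as $\|f\|^2+\langle K'f,f\rangle$. Then $K'$ is symmetric and $\langle y\rangle K'$ is bounded. Let $\tilde\eta_j$ be $\eta_j$ multiplied by the indicator function of $\{|y|\le\lambda_ja/3\}$. Then

$$\langle K'\eta_j,\eta_j\rangle=\langle K'\tilde\eta_j,\tilde\eta_j\rangle+O(a^{-1}\|\varepsilon\|^2)\ge-(1-c)\|\tilde\eta_j\|^2-Ca^{-1}\|\varepsilon\|^2.$$

The corresponding balls in $x$ are disjoint, so $\sum_j\kappa_j\|\tilde\eta_j\|^2\le\|\varepsilon\|^2$. Hence

$$\|\varepsilon\|^2+\sum_j\kappa_j\langle K'\eta_j,\eta_j\rangle\ge\tfrac c2\|\varepsilon\|^2.$$

By (4.1),

$$\kappa_j\langle\eta_j,Q\rangle=\mu_j+O(t^{-\nu}\|\varepsilon\|). \tag{5.3}$$

This gives the lower bound in (5.1). The upper bound is clear.

*Step 2: the equation.* Let $k\ne j$ and $\zeta=(x-\alpha_j)-(x'-\alpha_k)$. Then

$$|W(x-x')-W(\alpha_{jk})-\nabla W(\alpha_{jk})\cdot\zeta|\lesssim t^{-\nu}\langle x-\alpha_j\rangle^d\langle x'-\alpha_k\rangle^d\big(1+W(x-x')\big). \tag{5.4}$$

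For $|\zeta|\le a/2$ this is Taylor's formula. Otherwise, bound each term separately using $1\le2|\zeta|/a$.

Integrate this expansion against $\operatorname{Re}(\bar R_k\varepsilon)(x')$, whose integral is $\mu_k$, and use (2.1). We get

$$\big(W*\operatorname{Re}(\bar R_k\varepsilon)\big)R_j=c_{jk}(t)R_j+O_{L^2}(|\mu|+t^{-\nu}\|\varepsilon\|),$$

where $c_{jk}$ is real and continuous, and $|c_{jk}|\lesssim\|\varepsilon\|$. For the diagonal terms, (4.1) gives

$$2\big(W*\operatorname{Re}(\bar R_j\varepsilon)\big)R_j=-\lambda_j^2g_jB\eta_j+O_{L^2}(t^{-\nu}\|\varepsilon\|).$$

Put $\tilde\omega_j=\omega_j-2\sum_{k\ne j}c_{jk}$. The equation becomes

$$(i\partial_t+\Delta+\Phi)\varepsilon=\sum_kg_k(\lambda_k^2B\eta_k+\tilde\omega_kQ)+G,\qquad\|G\|\lesssim D+t^{-\nu}|\tilde\omega|. \tag{5.5}$$

Next integrate the expansion (5.4) against $|g_kQ|^2$. With $y=\lambda_j(x-\alpha_j)$, and using (4.1), we get

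$$\Phi=\lambda_j^2(W*Q^2)(y)+\sum_{k\ne j}M_k\big[W(\alpha_{jk})+\nabla W(\alpha_{jk})\cdot(x-\alpha_j)\big]+O(t^{-\nu}\langle y\rangle^d).$$

Apply (4.6) with $\ell=\lambda_j^{-1}$ and $z=\alpha_j$, and use (1.2) and (1.3). The affine terms cancel, leaving

$$g_j^{-1}(i\partial_t+\Delta+\Phi)g_j=i\partial_t-\lambda_j^2L_-+\psi_j,\qquad|\psi_j(t,y)|\lesssim t^{-\nu}\langle y\rangle^d+|\dot\theta|.$$

So (5.5), written in the $j$-th frame, is

$$i\partial_t\eta_j=\lambda_j^2L\eta_j+\tilde\omega_jQ+G_j, \tag{5.6}$$

where

$$G_j=-\psi_j\eta_j+g_j^{-1}G+\sum_{k\ne j}g_j^{-1}g_k(\lambda_k^2B\eta_k+\tilde\omega_kQ).$$

For $k\neq j$ we have $\langle x-\alpha_j\rangle^{-d}\lesssim t^{-\nu}\langle x-\alpha_k\rangle^d$. Since $\langle y\rangle^dB$ is bounded, it follows that

$$\|\langle y\rangle^{-d}G_j\|\lesssim D+t^{-\nu}|\tilde\omega|.$$

*Step 3: the finite-dimensional quantities.* For fixed $Z\in\mathcal S$, equation (5.6) gives

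$$\frac d{dt}\langle\eta_j,Z\rangle=\lambda_j^2\langle\eta_j,L(iZ)\rangle-\tilde\omega_j\langle iQ,Z\rangle+O(D+t^{-\nu}|\tilde\omega|).$$

For $Z=iQ$ the left side vanishes. Hence $|\tilde\omega|\lesssim\|\varepsilon\|+D$, and the same bound holds for $\omega$. In particular $t^{-\nu}|\tilde\omega|\lesssim D$.

The functions $Z$ defining $\mathbf x$ and $\mathbf p$ are all orthogonal to $iQ$.

- For $Z=y_nQ$ we have $L(iZ)=-2i\partial_nQ$. For $Z=i\partial_nQ$ we have $L(iZ)=0$.
- If $d=4$, then for $Z=|y|^2Q$ we have $L(iZ)=-4i\Lambda Q$. For $Z=i\Lambda Q$ we have $L(iZ)=2Q$.

Together with (5.3), this gives the bounds on $\dot{\mathbf x}$ and $\dot{\mathbf p}$.

*Step 4: the derivative of $\mathcal N$.* Assume first that $\varepsilon\in C(H^2)\cap C^1(L^2)$. Since $\Phi$ is real and $\langle iL_-\eta_j,\eta_j\rangle=0$, equation (5.5) gives

$$\tfrac12\tfrac d{dt}\|\varepsilon\|^2=-\sum_j\kappa_j\langle\lambda_j^2iL\eta_j+\tilde\omega_jiQ,\eta_j\rangle-\langle iG,\varepsilon\rangle.$$

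Equation (5.6) gives

$$\tfrac12\tfrac d{dt}\langle K\eta_j,\eta_j\rangle=-\langle\lambda_j^2iL\eta_j+\tilde\omega_jiQ+iG_j,K\eta_j\rangle.$$

In $\frac12\dot{\mathcal N}$ the main terms add up to

$$-\sum_j\kappa_j\,q(\lambda_j^2iL\eta_j+\tilde\omega_jiQ,\eta_j).$$

Each summand vanishes by Lemma 5(a), whatever the value of $\lambda_j$. Therefore

$$\tfrac12\dot{\mathcal N}=-\langle iG,\varepsilon\rangle-\sum_j\kappa_j\big\langle i\langle y\rangle^{-d}G_j,\langle y\rangle^dK\eta_j\big\rangle. \tag{5.7}$$

In general, mollify $\varepsilon$ in $x$. The mollified functions satisfy the equation in (5.5) with the same $\tilde\omega$, and with remainders converging to $G$ in $C_{\rm loc}(L^2)$. Identity (5.7) uses only that equation, so it passes to the limit. Its right side is $O(D\|\varepsilon\|)$. ∎

By (2.1), $\mathcal L-i\partial_t-\Delta$ is bounded on $L^2$ and on $H^1$. So $\mathcal Le=0$ has a real-linear propagator $\mathcal U(t,s)$. Now differentiate $\mathcal Le=F$ in $x$. The flow of $i\partial_t+\Delta+\Phi$ is unitary, and $\nabla\Phi$ is bounded. Hence (2.1) gives, for $t\le s$,

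$$\|\nabla e(t)\|\le\|\nabla e(s)\|+C\int_t^s\big(\|e\|+\|\nabla F\|\big)\,d\tau. \tag{5.8}$$

**Proposition 8.** *Let $\theta$ be constant. There are $T$ and $n_0$ such that $\|\mathcal U(t,s)\|_{H^1\to H^1}\lesssim s^{n_0}$ for $T\le t\le s$.*

**Proof.** Let $\mathcal Le=0$. Since $\langle iR_k,ig_jQ\rangle\to M_j\delta_{jk}$, there is a unique decomposition

$$e=\varepsilon+\sum_j\vartheta_j(t)\,iR_j,\qquad\langle\eta_j,iQ\rangle=0,$$

with $\vartheta_j$ real and $C^1$. Moreover $\|\varepsilon\|+|\vartheta|\sim\|e\|$.

For $k\ne j$, the product $\bar R_kR_j$ is $O(t^{-\infty})$. Hence

$$\mathcal L(iR_j)=i\Psi_j+2\big(W*\operatorname{Re}(i\bar RR_j)\big)R=O_{L^2}(t^{-\infty}).$$

So Lemma 7 applies with $\omega=\dot\vartheta$ and $\|F\|\lesssim t^{-4}|\vartheta|$.

The equations for $\varepsilon$ and $R_j$ also give

$$\dot\mu_j=\Big\langle2i\big(W*\operatorname{Re}(\bar R\varepsilon)\big)R-i\sum_k\omega_kR_k-iF,\;R_j\Big\rangle-\langle\varepsilon,i\Psi_j\rangle.$$

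We have $\langle ifR_j,R_j\rangle=0$ for every real function $f$. Therefore

$$|\dot\mu|\lesssim\|F\|+t^{-3}(\|\varepsilon\|+|\omega|).$$

Define $\mathcal Z\geq0$ by

$$\mathcal Z^2=\mathcal N+C_1\big(|\mathbf x|^2+t^2|\mathbf p|^2+t^4|\mu|^2\big)+t^{-2}|\vartheta|^2.$$

By (5.1), $\mathcal Z\sim\|\varepsilon\|+t|\mathbf p|+t^2|\mu|+t^{-1}|\vartheta|$. Since $\nu\ge2$, we have $D\lesssim t^{-2}\mathcal Z$. The estimates above become

$$|\dot{\mathcal N}|\lesssim t^{-2}\mathcal Z^2,\quad|\dot{\mathbf x}|\lesssim t^{-1}\mathcal Z,\quad|\dot{\mathbf p}|\lesssim t^{-2}\mathcal Z,\quad|\dot\mu|\lesssim t^{-3}\mathcal Z,\quad|\dot\vartheta|\lesssim\mathcal Z.$$

Thus $|\frac d{dt}\mathcal Z^2|\le2C_0t^{-1}\mathcal Z^2$ for some $C_0$, and $\mathcal Z(t)\le(s/t)^{C_0}\mathcal Z(s)$.

Since $t^{-1}\|e\|\lesssim\mathcal Z\lesssim t^2\|e\|$, we get $\|e(t)\|\lesssim s^{C_0+3}\|e(s)\|$. Now (5.8) gives the claim with $n_0=C_0+4$. ∎

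## 6. Proofs of Theorems 2 and 3

The function $u=R+\varepsilon$ solves (1.1) if and only if

$$\mathcal L\varepsilon=\sum_j\dot\theta_jR_j+F(\varepsilon), \tag{6.1}$$

where

$$F(\varepsilon)=-\sum_j\Psi_j-(W*|R|^2-\Phi)(R+\varepsilon)-2\big(W*\operatorname{Re}(\bar R\varepsilon)\big)\varepsilon-(W*|\varepsilon|^2)(R+\varepsilon).$$

We have $W*|R|^2-\Phi=O(t^{-\infty})$ in $W^{1,\infty}$, and $\|F(0)\|_{H^1}=O(t^{-\infty})$. By (2.2), on the unit ball of $H^1$,

$$\|F(\varepsilon)\|\lesssim\|\varepsilon\|_{H^1}\|\varepsilon\|+O(t^{-\infty}), \tag{6.2}$$

$$\|F(\varepsilon)-F(\varepsilon')\|_{H^1}\lesssim\big(\|\varepsilon\|_{H^1}+\|\varepsilon'\|_{H^1}+O(t^{-\infty})\big)\|\varepsilon-\varepsilon'\|_{H^1}. \tag{6.3}$$

### Proof of Theorem 2

*Existence.* Let $\theta$ be constant and $n\ge n_0+2$. Consider the equation

$$e(t)=\int_t^\infty\mathcal U(t,s)\big[iF(e(s))\big]\,ds \tag{6.4}$$

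on the ball $\sup_{t\ge T_n}t^n\|e(t)\|_{H^1}\le1$ in $C([T_n,\infty);H^1)$. By Proposition 8 and (6.3), the right side is $O(t^{n_0+1-2n})=O(t^{-n-1})$. Its Lipschitz constant is $O(T_n^{-1})$. So for large $T_n$ there is a unique fixed point, and $R+e$ solves (1.1).

Conversely, suppose $R+e$ solves (1.1) and $\|e\|_{H^1}=O(t^{-n_0-3})$. By Duhamel's formula and Proposition 8, $e$ satisfies (6.4). For large times it lies in the ball with $n=n_0+2$. So all these solutions coincide. We call the common solution $u_\theta$, and we have shown:

$$u_\theta\ \text{is the unique solution of (1.1) with}\ \|u_\theta-R\|_{H^1}=O(t^{-\infty}). \tag{6.5}$$

*The weighted bound.* The difference $e=u_\theta-R$ satisfies

$$(i\partial_t+\Delta+W*|u_\theta|^2)e=f:=-\sum_j\Psi_j-(W*|u_\theta|^2-\Phi)R,$$

and $\|xf\|=O(t^{-\infty})$. With $\varrho_n=\min(|x|,n)$ we get, uniformly in $n$,

$$\Big|\frac d{dt}\|\varrho_ne\|^2\Big|\lesssim\|\varrho_ne\|\big(\|\nabla e\|+\|xf\|\big).$$

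Integrate from infinity and let $n\to\infty$. This gives $\|xe\|=O(t^{-\infty})$. Now (1.4) follows from (4.1) and $|\alpha_j|\lesssim t$.

*Optimality.* Let $m=2$. Then $|\mathsf H_1|\sim t^{-\nu}$, so $\|\Theta_1\|\sim t^{-\nu}$. The function $\Theta_1$ contains only spherical harmonics of degree $2$. It is therefore orthogonal to $Z_1$ and to all complex multiples of $Q$. By (4.1) and (6.5), uniformly in $|c_1|=|c_2|=1$,

$$\langle u_\theta-c_1g_1Q-c_2g_2Q,\;g_1\Theta_1\rangle=\kappa_1\|\Theta_1\|^2+O(t^{-2\nu-1/2}).$$

The lower bound follows from the Cauchy–Schwarz inequality. ∎

### Proof of Theorem 3

Here $\nu=d\ge3$ and $a\sim t$. We may assume $\delta\le1$.

*Choice of phases.* Consider the map $\theta\mapsto(\langle u-R,ig_jQ\rangle)_j$. At a minimizer of the distance in the hypothesis, its value is $O(t^{-2-\delta})$ and its Jacobian is $-\operatorname{diag}(M_j)+o(1)$. The implicit function theorem gives $C^1$ phases $\theta(t)$ such that $\varepsilon=u-R$ satisfies

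$$\langle\eta_j,iQ\rangle=0,\qquad\|\varepsilon\|_{H^1}=O(t^{-2-\delta}).$$

By (6.1), Lemma 7 applies with $\omega=\dot\theta$. It gives $|\dot\theta|\lesssim\|\varepsilon\|+|\dot\theta|\,\|\varepsilon\|+O(t^{-\infty})$. Hence

$$|\dot\theta|\lesssim\|\varepsilon\|+O(t^{-\infty}). \tag{6.6}$$

*Improving the decay.* We claim that if $\|\varepsilon\|=O(t^{-k})$ with $k\ge2$, then $\|\varepsilon\|=O(t^{-k-\delta})$.

Let $\varphi_j=\chi((x-\alpha_j)/t)$, with $\chi$ as in Section 4. Its first derivatives in $t$ and $x$ are $O(1/t)$. They are supported at distance $\gtrsim t$ from all the centres. Local conservation of mass therefore gives

$$\Big|\frac d{dt}\int\varphi_j|u|^2\Big|\lesssim t^{-1}\|\varepsilon\|\,\|\varepsilon\|_{H^1}+O(t^{-\infty}).$$

On the other hand, by (4.2),

$$\int\varphi_j|u|^2=M_j+2\mu_j+O(\|\varepsilon\|^2)+O(t^{-\infty}).$$

Integrating from infinity gives $|\mu|=O(t^{-k-2-\delta})$. With (6.2) and (6.6), we conclude that $D=O(t^{-k-2-\delta})$.

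Integrating (5.2) from infinity now gives, in turn,

$$\mathbf p=O(t^{-k-1-\delta}),\qquad\mathbf x=O(t^{-k-\delta}),\qquad\mathcal N=O(t^{-2k-1-\delta}).$$

Since $\delta\le1$, the claim follows from (5.1).

*Conclusion.* By iteration, $\|\varepsilon\|=O(t^{-\infty})$. By (6.6), $\theta(t)=\theta^\infty+O(t^{-\infty})$ for a constant $\theta^\infty$.

Now let $R$ carry the constant phases $\theta^\infty$, and put $e=u-R$. Then $\|e\|=O(t^{-\infty})$ and $\|e\|_{H^1}=O(t^{-2})$. By (5.8) and (6.3), a bound $\|e\|_{H^1}=O(t^{-k})$ with $k\ge2$ improves to $O(t^{1-2k})$. Thus $\|e\|_{H^1}=O(t^{-\infty})$, and $u=u_{\theta^\infty}$ by (6.5). Different values of $\theta$ give different solutions, by (1.4). ∎

## 7. The orbits

**Lemma 9.** *Let $A(t)$ be a continuous matrix function and $\Omega$ a skew-symmetric matrix. Suppose that $t^2e^{-\Omega\log t}A(t)e^{\Omega\log t}$ converges. Then, for all but finitely many $r>0$ and all large $T$, there is a linear map $f\mapsto\xi$ solving $\ddot\xi=A\xi+f$ on $[T,\infty)$ with*

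$$\sup_{t\geq T} t^r(|\xi|+t|\dot\xi|)\le C_r\sup_{t\ge T} t^{r+2}|f|.$$

**Proof.** Put $s=\log t$ and $Y=t^r(e^{-s\Omega}\xi,\,e^{-s\Omega}t\dot\xi)$. The equation becomes

$$\frac{dY}{ds}=(\mathsf B+r+o(1))Y+(0,\,t^{r+2}e^{-s\Omega}f),$$

with a constant matrix $\mathsf B$. For all but finitely many $r$, the matrix $\mathsf B+r$ has no eigenvalue on the imaginary axis. Then $\frac d{ds}-\mathsf B-r$ has an exponentially decaying Green's function. This gives a right inverse on $L^\infty([\log T,\infty))$, bounded independently of $T$. A Neumann series absorbs the $o(1)$ term. ∎

### Proof of Proposition 1

The conclusion of Lemma 9 implies tameness: apply it with an admissible exponent between $r$ and $r'$. The blocks of $A$ are linear combinations of the matrices $\nabla^2W(\alpha_{jk})$. Pairs in different clusters contribute $O(t^{2-d})=o(1)$ to $t^2A$.

**(a)** Apply Lemma 9 with $\Omega=0$. The second sentence of (a) holds because $\nabla^2W$ is homogeneous of degree $-d$.

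**(b)** We show that (a) applies. This is the absence of infinite spin, for which see [NS]. We give a short proof by the method of Haraux and Jendoubi [HJ].

Fix a cluster with velocity $v$. For $j$ in the cluster put $x_j(s)=t^{-2/3}(\alpha_j-vt)$, where $s=\log t$. Then $x$ stays in a compact collision-free set, and $x'=dx/ds$ is bounded. In the metric $|x|^2=\sum M_j|x_j|^2$,

$$x''+\tfrac13x'=\nabla\mathcal V(x)+O(e^{-2s/3}),\qquad\mathcal V=\tfrac19|x|^2+2\sum_{j<k}M_jM_kW(x_j-x_k).$$

For small $\epsilon>0$ set

$$\mathcal H=\tfrac12|x'|^2-\mathcal V(x)-\epsilon\,x'\cdot\nabla\mathcal V(x)+e^{-s},\qquad\Gamma=|x'|+|\nabla\mathcal V(x)|+e^{-s/2}.$$

Differentiation gives $\mathcal H'\le-c\Gamma^2$ for large $s$. So $\mathcal H$ decreases strictly to a limit $\mathcal H_\infty$, and $\int^\infty\Gamma^2\,ds<\infty$. Since $\Gamma$ is Lipschitz, $\Gamma\to0$.

The limit set of $x$ is therefore a compact set of critical points of the analytic function $\mathcal V$, on which $\mathcal V=-\mathcal H_\infty$. Łojasiewicz's inequality gives $\varsigma\in(0,\frac12]$ with $|\mathcal V+\mathcal H_\infty|^{1-\varsigma}\lesssim|\nabla\mathcal V|$ near this set. It follows that $(\mathcal H-\mathcal H_\infty)^{1-\varsigma}\lesssim\Gamma$, and so

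$$-\frac d{ds}(\mathcal H-\mathcal H_\infty)^\varsigma\gtrsim\Gamma\ge|x'|.$$

Thus $x'$ is integrable and $x$ converges.

**(c)** Let $\{j,k\}$ be a cluster and $z=\alpha_{jk}$. Then

$$\ddot z=-cz/|z|^4+O(t^{-3}),\qquad|z|\sim t^{1/2},\qquad|\dot z|\lesssim t^{-1/2}.$$

The energy $\mathcal E=|\dot z|^2-c|z|^{-2}$ tends to $0$ and has derivative $O(t^{-7/2})$. Hence $\mathcal E=O(t^{-5/2})$. Since $\frac{d^2}{dt^2}|z|^2=2\mathcal E+O(t^{-5/2})$, we get $|z|^2=c't+O(1)$ with $c'>0$.

The skew-symmetric matrix $J=\dot zz^T-z\dot z^T$ has derivative $O(t^{-5/2})$, so $J=J_\infty+O(t^{-3/2})$. The unit vector $\hat z=z/|z|$ satisfies

$$\frac{d\hat z}{dt}=|z|^{-2}J\hat z=t^{-1}\Omega_0\hat z+O(t^{-2}),\qquad\Omega_0=J_\infty/c'.$$

Therefore $t^{-1/2}e^{-\Omega_0\log t}z$ converges to a nonzero vector.

Let $\Omega$ be block diagonal, acting by the corresponding $\Omega_0$ on both members of each pair and by $0$ on single bodies. Since $W$ is rotation invariant, Lemma 9 applies. ∎

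### Proof of Corollary 4

Group the indices by the value of $v_j$. In each group, choose $(b_j)$ to minimize

$$\tfrac18\sum_j|b_j|^2+2\|Q\|^2\sum_{j<k}W(b_j-b_k).$$

This function tends to infinity at collisions and at infinity, so a collision-free minimizer exists. The critical point equation says that $t^{1/2}b_j$ solves (1.2) for the isolated group.

Put $\alpha_j^0=v_jt+t^{1/2}b_j$ and $A^0=D\mathsf F(\alpha^0)$. Then $t^2A^0$ converges. The function $\alpha=\alpha^0+\xi$ solves (1.2) if and only if

$$\ddot\xi=A^0\xi+f(t,\xi),\qquad f(t,\xi)=\mathsf F(\alpha^0+\xi)-\ddot\alpha^0-A^0\xi.$$

Here $f(t,0)=O(t^{-3})$, and $f(t,\cdot)$ has Lipschitz constant $O(t^{-5/2})$ on $|\xi|\le1$. Lemma 9 with some $r\in(0,1)$ and the contraction principle give a solution $\xi=O(t^{-r})$. The resulting orbit is escaping, and it is tame by Proposition 1(a).

Let $u$ be the solution from Theorem 2 with $\theta=0$. It has finite variance, so we may apply the pseudo-conformal transformation (see [Ca], and compare (4.6) with $\ell=|t|$). Thus

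$$\tilde u(t,x)=s^2u(s,sx)\,e^{-is|x|^2/4},\qquad s=-1/t,$$

is an $H^1$ solution for small $t<0$. The transformation preserves the $L^2$ norm, and

$$\|\nabla\tilde u(t)\|=\big\|\big(s\nabla-\tfrac i2x\big)u(s)\big\|.$$

By (1.4), the transformed remainder is $O(s^{1-\nu})=O(|t|)$ in $H^1$. The soliton $g_jQ$ becomes $Q_{\lambda_js}(x-\alpha_j(s)/s)$ times a quadratic phase. This proves the decomposition and the weak limit of $|\tilde u|^2$.

Finally, $s\beta_j-\frac12\alpha_j=O(s^{1/2})$. Hence

$$\big(s\nabla-\tfrac i2x\big)g_jQ=s\lambda_j\,g_j\nabla Q+O_{L^2}(s^{1/2}).$$

The functions $g_j\nabla Q$ are asymptotically orthogonal, which gives the limit of $t^2\|\nabla\tilde u\|^2$. ∎
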